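\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}
\title{Analyticity of persistence exponents:\\ stationary Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a centred stationary Gaussian process $X$, the persistence exponent is the exponential decay rate of $\PP(X_t\ge a,\ 0\le t\le T)$. Its perturbation series is known to converge for AR(1)- and MA(1)-processes near the independent case. We prove that neither a Markov structure nor weak dependence is needed. On $\Z^d$, the exponent is a real-analytic function of the level and the covariance on the whole cone of summable covariances with positive spectral density. In continuous time, it is analytic in the level and under exponentially localised, square integrable perturbations of the logarithm of the spectral density. This holds for a class of processes that contains the Lamperti transforms of fractional Brownian motion, its integrals and the Riemann--Liouville processes. As applications, we justify the Majumdar--Sire expansion around the Ornstein--Uhlenbeck process, and we show that the persistence exponent of the diffusion equation is a smooth function of the dimension.
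\end{abstract}

\section{Introduction}

\subsection{Persistence probabilities for stationary Gaussian processes}

Let $X$ be a centred stationary Gaussian process on $\Z$ or $\R$ with covariance function $r$ and spectral density $f=\widehat r$. Here $\widehat r(\omega)=\int r(t)e^{i\omega t}\di t$, with a sum in discrete time. The persistence exponent at level $a\in\R$ is
\begin{equation}\label{eqn:theta}
\theta=-\lim_{T\to\infty}\frac1T\log\PP(X_t\ge a\text{ for all }0\le t\le T).
\end{equation}
Slepian \cite{Slepian} conjectured that the decay is exponential under mild conditions and asked how it depends on the covariance. The exponent later became a central quantity in non-equilibrium statistical physics; see the surveys \cite{BMS,AurSim}. Its value is known only for a few special processes, such as those in \cite{Molchan,PS,FTZ}.

The general theory provides existence and continuity. Dembo and Mukherjee \cite{DM} proved a continuity theorem for non-negative covariances. Feldheim, Feldheim and Mukherjee \cite{FFM} removed the sign condition. They showed that $\theta$ is locally Lipschitz in $a$ and continuous in the spectral measure for a suitable metric. We use the following case of \cite[Theorems 1 and 4]{FFM} without further comment: if $f$ is continuous, $f(0)>0$ and $\int|\omega|^\delta f(\omega)\di\omega<\infty$ for some $\delta>0$, then the limit \eqref{eqn:theta} exists, is finite and is continuous in $a$.

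\subsection{The perturbation problem}

Since exact values are rare, physicists compute $\theta$ by formal expansions. Majumdar and Sire \cite{MS} expanded around the Ornstein--Uhlenbeck process, and Oerding, Cornell and Bray \cite{OCB} put the first-order term in closed form. Ehrhardt and Bray \cite{EB} expanded the exponent of an arbitrary stationary Gaussian sequence in powers of its correlations, up to order $14$.

Convergence of such a series was proved by Aurzada and Kettner \cite{AurKet} for AR(1)-processes, and by Aurzada, Bothe, Druet, Kettner and Profeta \cite{ABDKP} for MA(1)-processes. Both results concern level $0$ and a neighbourhood of the independent case. They use that $e^{-\theta}$ is the leading eigenvalue of the transition operator of a killed Markov chain, cf.\ \cite{AMZ}. Most processes of physical interest have no finite-dimensional Markov structure, and for them we are not aware of any published result on differentiability of $\theta$. The aim of this paper is to prove convergence of perturbation theory for general, non-Markovian base processes.

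We show that the persistence probability has no zeros in a complex neighbourhood of the parameters whose size does not depend on $T$. The starting point is to write $X$ as a sum of two independent Gaussian processes and to integrate out one of them. Given persistence, the other one has a smooth and uniformly log-concave law. We construct this law from independent noises by a stochastic differential equation. Convexity shows that the construction is almost local, however strong the correlations are. A change of the covariance can then be treated by a cluster expansion around the conditioned law.

Several ideas are borrowed. Correlations of convex models are controlled by the linearised dynamics, as in Helffer and Sj\"ostrand \cite{HS}; see \cite{Lo} for an approach to the pressure along those lines. Our weighted estimates adapt Sj\"ostrand's commutator proof of Wiener's lemma \cite{Sj} and the conjugation argument of Combes and Thomas \cite{CT}. The relation between decay of cumulants and analyticity is classical in statistical mechanics \cite{DIS,DS}, and Ott \cite{Ott} derived analyticity for the Ising model from its dynamics. In continuous time we use F\"ollmer's drift \cite{Foellmer}, whose Lipschitz properties were exploited by Mikulincer and Shenfeld \cite{MikShe}.

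\subsection{Application to the Ornstein--Uhlenbeck process and the diffusion equation}

Our first application is a proof that the expansion of \cite{MS} converges and that its first-order term is the one predicted in \cite{OCB}.

The second concerns the heat equation in $\R^D$ started from white noise. Its solution at a fixed point keeps its sign during $[1,t]$ with probability $t^{-\theta_D+o(1)}$. Here $\theta_D$ is the exponent \eqref{eqn:theta} at level $0$ for
\begin{equation}\label{eqn:sech}
r(t)=\cosh(t/2)^{-D/2},
\end{equation}
see \cite{DM}. This is a covariance for every real $D>0$, and $\theta_2=3/16$ by \cite{PS,FTZ}. The results of \cite{DM} give continuity of $D\mapsto\theta_D$. We show that this function is infinitely differentiable.

\medskip
Section~\ref{sec:main} contains the two main theorems. The applications are derived in Section~\ref{sec:appl}. In Section~\ref{sec:proofs} we prove the main theorems, first in discrete and then in continuous time.

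\section{Main results}\label{sec:main}

A function on an open subset of a real Banach space is called real-analytic if, near every point, it is the restriction of a holomorphic function on the complexified space. It is then locally the sum of its Taylor series.

We begin with discrete time, where we allow random fields. Let $d\ge1$ and
\[
\mathcal R:=\{r\in\ell^1(\Z^d):\ r\text{ is real and even, and }\widehat r>0\text{ everywhere}\}.
\]
This is an open convex cone in the space of real, even, summable functions. For $r\in\mathcal R$, let $X$ be the centred stationary Gaussian field with covariance $r$. For finite $\Lambda\subset\Z^d$ put
\[
p_\Lambda(r,a):=\PP(X_i\ge a\text{ for all }i\in\Lambda).
\]
Written as the integral of a shifted Gaussian density over the positive orthant, $p_\Lambda$ extends holomorphically to all $a\in\C$ and all even complex $r\in\ell^1(\Z^d)$ with $\re r\in\mathcal R$.

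\begin{theorem}\label{thm:discrete}
The limit
\[
\theta(r,a):=-\lim_{N\to\infty}N^{-d}\log p_{\{1,\dots,N\}^d}(r,a)
\]
exists and is real-analytic on $\mathcal R\times\R$. Moreover, for every $(r,a)\in\mathcal R\times\R$ there is $\varepsilon>0$ such that
\begin{equation}\label{eqn:zerofree}
e^{-|\Lambda|}\le\frac{|p_\Lambda(r+b,a+u)|}{p_\Lambda(r,a)}\le e^{|\Lambda|}
\end{equation}
for all finite $\Lambda$, all even $b\colon\Z^d\to\C$ with $\|b\|_1<\varepsilon$ and all $u\in\C$ with $|u|<\varepsilon$.
\end{theorem}

Let us note two special cases for $d=1$. At $r=\delta_0$, $a=0$, the theorem shows that the expansion
\[
e^{-\theta}=\frac12+\frac{r(1)}\pi+\frac{r(2)}\pi-\frac{2r(1)^2}{\pi^2}+\cdots
\]
of \cite{EB} has a positive radius of convergence. Further, the covariance of a moving average $X_n=\sum_kc_k\xi_{n-k}$ is a continuous quadratic function of $c\in\ell^1(\Z)$. So $\theta$ is analytic in $(c,a)$ wherever $\widehat c$ has no zero. This covers every stationary Gaussian ARMA$(p,q)$-process whose two polynomials have no roots on the unit circle.

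\begin{remark}
Assumptions of this kind are needed for a non-trivial exponent. For $d=1$ and $r\ge0$, the exponent at level $0$ is positive only if $r$ is summable \cite[Lemma 3.2]{AurMuk}. If $\widehat r(0)=0$, it is infinite at all levels $a\ge0$ \cite[Remark 2]{FFM}.
\end{remark}

We turn to continuous time, where we write $\theta(f,a)$ for the limit \eqref{eqn:theta}. For $L\ge1$, let $\cF_L$ be the set of even functions $f\colon\R\to(0,\infty)$ such that $\log f$ extends holomorphically to the strip $|\im\omega|<1/L$ and
\[
|(\log f)'|\le L\text{ on this strip},\qquad|\log f(0)|\le L,\qquad\int(1+|\omega|)^{1/L}f(\omega)\di\omega\le L.
\]
Put $\cF:=\bigcup_L\cF_L$. This class contains all positive, even, integrable rational functions. By Stirling's formula for $\Gamma'/\Gamma$, it also contains
\[
\cosh(\pi\omega)\,|\Gamma(-H+i\omega)|^2,\qquad
\left|\frac{\Gamma(\frac12+i\omega)}{\Gamma(H+1+i\omega)}\right|^2,\qquad
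|\Gamma(\tfrac D4+i\omega)|^2 .
\]
Up to constants, these are the spectral densities of the Lamperti transform of fractional Brownian motion ($0<H<1$), of that of the Riemann--Liouville process ($H>0$), and of \eqref{eqn:sech}. Integrating an $H$-self-similar process divides the spectral density by $(H+1)^2+\omega^2$, which preserves $\cF$.

For $\eta>0$, let $\cB_\eta$ be the space of even functions $b\colon\R\to\R$ with
\[
\|b\|_\eta^2:=\int e^{2\eta|x|}|b(x)|^2\di x<\infty.
\]
For such $b$, the function $\widehat b$ and its derivative are bounded on $|\im\omega|\le\eta/2$. Hence $f\in\cF$ implies $fe^{\widehat b}\in\cF$.

\begin{theorem}\label{thm:continuous}
For $f\in\cF$ and $\eta>0$, the function $(b,a)\mapsto\theta(fe^{\widehat b},a)$ is real-analytic on $\cB_\eta\times\R$. More precisely, there is $\varepsilon=\varepsilon(L,\eta)>0$ such that for all $f\in\cF_L$ and $|a|\le L$ the function
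\[
(b,u)\mapsto\theta(fe^{\widehat b},a+u)-\theta(f,a)
\]
extends holomorphically to the complex ball $\max(\|b\|_\eta,|u|)<\varepsilon$ and is bounded by $12$ there.
\end{theorem}

\begin{remark}
Neither theorem allows zeros of the spectral density, so the Slepian process is not covered. The perturbations in Theorem~\ref{thm:continuous} preserve the order of decay of $f$ at infinity. We therefore do not obtain analyticity in $H$ or $D$. For $D$, the uniformity of $\varepsilon$ yields smoothness; see Proposition~\ref{prop:diffusion}.
\end{remark}

\section{Ornstein--Uhlenbeck process and diffusion equation}\label{sec:appl}

Besides Theorem~\ref{thm:continuous}, this section uses Lemmas~\ref{lem:mass} and~\ref{lem:cutoff}, whose proofs do not depend on it. Note that $\theta(f,0)$ does not change if $f$ is multiplied by a positive constant.

\begin{proposition}\label{prop:MS}
Let $g$ be even and twice continuously differentiable on $[0,\infty)$. Assume that $g(0)=0$ and that $g,g',g''$ decay exponentially. For small real $z$, the function $e^{-|t|}+zg(t)$ is a covariance. Its persistence exponent at level $0$ is a convergent power series in $z$, which begins
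\begin{equation}\label{eqn:MS}
1-\frac{2z}\pi\int_0^\infty\frac{g(t)}{(1-e^{-2t})^{3/2}}\di t+\cdots.
\end{equation}
\end{proposition}

\begin{proof}
Let $f(\omega)=2/(1+\omega^2)$ and $\cA=\frac12(1-\partial_t^2)$. As a distribution, $\cA g=b-g'(0+)\delta_0$ with $b\in\cB_\eta$ for some $\eta<1$. The perturbed spectral density is $f\cdot(1-zg'(0+)+z\widehat b)$. For small $z$ it is a constant multiple of $fe^{\widehat b_z}$, where $b_z=zb+O(z^2)$ is analytic in $\cB_{\eta/2}$, cf.\ \eqref{eqn:young}. By Theorem~\ref{thm:continuous}, the exponent is analytic in $z$. Its first coefficient is $\theta'(b)$ for a continuous linear functional $\theta'$.

The covariance $e^{-(1+z)|t|}$ has exponent $1+z$. Its tangent at $z=0$ is $g(t)=-|t|e^{-|t|}$, and \eqref{eqn:MS} holds for this $g$ because $\int_0^\infty te^{-t}(1-e^{-2t})^{-3/2}\di t=\pi/2$. By linearity we may thus assume $g'(0+)=0$. Both $\theta'(b)$ and the integral in \eqref{eqn:MS} are continuous in the norm of $e^{\eta t}g$ in $H^2(0,\infty)$. So we may even assume $g\in C_c^\infty(\R\setminus\{0\})$.

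We now justify the computation of \cite{OCB}. Write the Ornstein--Uhlenbeck process as $X_t=\sqrt2\int_{-\infty}^te^{x-t}\di W_x$, and let $E_T=\{X\ge0\text{ on }[0,T]\}$. Let $Q$ be one half of the double Wiener integral of $b(x-x')$ over $[-T,2T]^2$. This kernel has bounded operator norm and squared Hilbert--Schmidt norm $O(T)$, so $\log\EE e^{zQ}=O(z^2T)$. Jensen's inequality gives
\[
\log\frac{\EE[e^{zQ};E_T]}{\EE e^{zQ}}\ge\log\PP(E_T)+z\,\EE[Q\mid E_T]-O(z^2T).
\]
By Lemma~\ref{lem:cutoff}, the left side is $-T\theta(f/(1-z\widehat b),0)+o(T)$. Since $z$ can have either sign,
\[
\theta'(b)=-\lim_{T\to\infty}T^{-1}\EE[Q\mid E_T].
\]
Insert $\sqrt2\di W=\mathrm dX+X\di t$ and integrate by parts. Up to boundary terms,
\[
Q=\frac12\iint_{[-T,2T]^2}(\cA^2g)(s-t)\,\big(X_sX_t-e^{-|s-t|}\big)\di s\di t .
\]

By reflection, the generator of $X$ killed at $0$ has the odd Hermite polynomials $h_{2n+1}$ as eigenfunctions, with eigenvalues $-(2n+1)$. The survival probability from $x$ up to time $t$ is at most $C(1+x)e^{-t}$, and $\PP(E_T)\ge ce^{-T}$. Hence the moments $\EE[X_sX_t\mid E_T]$ are uniformly bounded, and the boundary terms contribute $O(1)$. For fixed $s-t$, these moments tend to $e^{-|s-t|}$ far outside $[0,T]$. Far inside $[0,T]$ they tend to $c(|s-t|)$, where, with $\phi$ the standard normal density,
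\[
c(t)=\sum_{n\ge0}\frac{4e^{-2nt}}{(2n+1)!}\Big(\int_0^\infty x^2h_{2n+1}(x)\phi(x)\di x\Big)^2
=\frac8\pi\sum_{n\ge0}\frac{((2n-1)!!)^2\,e^{-2nt}}{(2n-1)^2(2n+1)!}.
\]
Since $\cA e^{-t}=0$, we obtain $\theta'(b)=-\int_0^\infty g\,\cA^2c$. Finally, $\cA^2e^{-2nt}=\frac14(4n^2-1)^2e^{-2nt}$, so
\[
\cA^2c(t)=\frac2\pi\sum_{n\ge0}\frac{(2n+1)!!}{(2n)!!}e^{-2nt}=\frac2\pi(1-e^{-2t})^{-3/2},\qquad t>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:diffusion}
The function $D\mapsto\theta_D$ is infinitely differentiable on $(0,\infty)$.
\end{proposition}

\begin{proof}
Put $f_\sigma(\omega)=\Gamma(\sigma+i\omega)\Gamma(\sigma-i\omega)/\Gamma(\sigma)^2$, so that $\theta_D=\theta(f_{D/4},0)$. Fix a compact interval $I\subset(0,\infty)$ and $\sigma_0\in I$. For small $\eta\le\frac12$, the function $\lambda_\sigma=(\log f_\sigma)'$ is holomorphic and bounded for $|\im\omega|<2\eta$ and $\sigma$ in a complex neighbourhood of $I$. Also, $\lambda_\sigma(\omega)\to-\pi$ as $\omega\to+\infty$, uniformly on $I$. For $n\ge1$ we freeze the high frequencies by setting
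\[
\chi_n(\omega)=\frac1{1+e^{-n}\cosh\omega},\qquad
\log f_{\sigma,n}(\omega)=\int_0^\omega\big(\chi_n\lambda_\sigma+(1-\chi_n)\lambda_{\sigma_0}\big).
\]
On the strip, $|\chi_n|\le\min(1,Ce^{n-|\re\omega|})$. For $\sigma\in I$, all $f_\sigma$ and $f_{\sigma,n}$ are bounded by $Ce^{-3|\omega|}$ on $\R$ and lie in one class $\cF_L$. Let $\vartheta_n(\sigma)=\theta(f_{\sigma,n},0)$.

For complex $\sigma'$ near $\sigma\in I$, the even function $\log(f_{\sigma',n}/f_{\sigma,n})$ is a constant plus a function $\widehat b$ with
\[
|\widehat b(\omega)|\le C|\sigma'-\sigma|\min(n,e^{n-|\re\omega|}).
\]
By the Paley--Wiener theorem, $\|b\|_\eta\le Cn^{3/2}|\sigma'-\sigma|$, and $b$ is holomorphic in $\sigma'$. Theorem~\ref{thm:continuous} and Cauchy's estimates give
\begin{equation}\label{eqn:derivs}
\sup_I|\vartheta_n^{(l)}|\le C_l\,n^{3l/2},\qquad l\ge1.
\end{equation}

Next we show that, for large $n$,
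\begin{equation}\label{eqn:approx}
\sup_{\sigma\in I}|\vartheta_n(\sigma)-\theta(f_\sigma,0)|\le Ce^{-n/4}.
\end{equation}
On $\R$ we have $|\log(f_{\sigma,n}/f_\sigma)|\le Ce^{|\omega|-n}$, and hence $|f_{\sigma,n}-f_\sigma|\le Ce^{-n-2|\omega|}$. Let $f$ be either of these two densities and $f^\vee$ their maximum. Let $X$ and $\Delta$ be independent with spectral densities $f$ and $f^\vee-f$.

We have $\EE\sup_{[0,1]}|\Delta|\le\EE|\Delta_0|+\EE|\Delta_0'|\le Ce^{-n/2}$. By the Gaussian correlation inequality \cite{Royen}, $\PP(\sup_{[0,T]}|\Delta|\le e^{-n/4})\ge(1-Ce^{-n/4})^T$ for integer $T$. Together with Theorem~\ref{thm:continuous}, this gives
\[
\theta(f^\vee,0)\le\theta(f,e^{-n/4})+Ce^{-n/4}\le\theta(f,0)+Ce^{-n/4}.
\]
Conversely, let $F\subset[0,T]$ be finite. The function $m\mapsto\log\PP(X+m\ge0\text{ on }F)$ is concave on $\R^F$. By Lemma~\ref{lem:mass}, its gradient $\nu\ge0$ at $m=0$ has mass at most $C$ in every unit interval. Since $f^\vee-f\le Ce^{-n}/(1+\omega^2)$,
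\[
\frac{\PP(X+\Delta\ge0\text{ on }F)}{\PP(X\ge0\text{ on }F)}\le\EE e^{\sum_t\nu_t\Delta_t}
\le\exp\Big(Ce^{-n}\sum_{s,t}\nu_s\nu_te^{-|s-t|}\Big)\le e^{Ce^{-n}T}.
\]
Letting $F$ become dense, we get $\theta(f^\vee,0)\ge\theta(f,0)-Ce^{-n}$. This proves \eqref{eqn:approx}.

Apply the interpolation inequality $\|v^{(l)}\|_\infty\le C_l(\|v\|_\infty+\|v\|_\infty^{1/2}\|v^{(2l)}\|_\infty^{1/2})$ on $I$ to $v=\vartheta_{n+1}-\vartheta_n$. By \eqref{eqn:derivs} and \eqref{eqn:approx}, the resulting bound is summable in $n$. So $\vartheta_n$ converges in $C^l(I)$ for every $l$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Two general lemmas}

Both lemmas are standard; the second goes back to Gruber and Kunz \cite{GK}. We include the short proofs.

\begin{lemma}\label{lem:vitali}
Let $B$ be an open ball around $0$ in the complexification of a real Banach space. Let $Z_n\colon B\to\C$ be holomorphic and positive at real points, with $Z_n(0)=1$ and $e^{-N_n}\le|Z_n|\le e^{N_n}$. If $N_n^{-1}\log Z_n$ converges at all real points, then it converges on $B$. The limit is holomorphic, and it is bounded by $2$ on $\frac12B$.
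\end{lemma}

\begin{proof}
The holomorphic functions $N_n^{-1}\log Z_n$ vanish at $0$ and have real part at most $1$. By the Borel--Carath\'eodory inequality, they are bounded by $2t/(1-t)$ on $tB$ for $t<1$. For $x+iy\in B$, Vitali's theorem on the convex set $\{z\in\C:x+zy\in B\}$, which contains $0$ and $i$, gives convergence at $x+iy$. The limit is locally bounded and holomorphic on complex lines, hence holomorphic.
\end{proof}

\begin{lemma}\label{lem:polymer}
Let $J\subset\Z^d$ be finite. Consider finitely many finite sets $S\subset\Z^d$, each meeting $J$, with weights $\zeta(S)\in\C$. Let $\Xi$ be the sum of $\prod_l\zeta(S_l)$ over all families $\{S_l\}$ of pairwise disjoint sets, including the empty family. If $\varkappa>0$ and
\[
\sum_{S\ni i}|\zeta(S)|e^{\varkappa|S|}\le1-e^{-\varkappa}\qquad\text{for all }i,
\]
then $e^{-\varkappa|J|}\le|\Xi|\le e^{\varkappa|J|}$.
\end{lemma}

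\begin{proof}
Let $\Xi_O$ be the sum restricted to subsets of a finite set $O$. For $i\in O$,
\[
\Xi_O=\Xi_{O\setminus i}+\sum_{i\in S\subset O}\zeta(S)\,\Xi_{O\setminus S}.
\]
By induction on $|O|$, we have $\Xi_O\ne0$ and $|\Xi_O/\Xi_{O\setminus i}-1|\le1-e^{-\varkappa}$. Indeed, the induction hypothesis gives $|\Xi_{O\setminus S}/\Xi_{O\setminus i}|\le e^{\varkappa|S|}$. Now take $O$ large, remove the points of $J$ one at a time, and note that $\Xi_{O\setminus J}=1$.
\end{proof}

\subsection{Discrete time}

The first lemma turns an $\ell^2$-contraction into a summable bound on matrix entries.

\begin{lemma}\label{lem:propagator}
Let $0\le w\in\ell^1(\Z^d)$ and $m>0$. There are functions $q_s\ge0$ on $\Z^d$ with $\bar q:=\int_0^\infty q_s\di s\in\ell^1(\Z^d)$ and the following property. Let $\Lambda$ be finite, let $A\ge m$ be a symmetric matrix on $\Lambda$ with $|A_{ij}|\le w(i-j)$, and let $D(s)\ge0$ be diagonal and continuous in $s$. Then every solution of $\dot u=-(A+D(s))u$ satisfies
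\[
|u_i(s)|\le\sum_jq_{s-s'}(i-j)\,|u_j(s')|,\qquad s\ge s'.
\]
In particular, $|(A^{-1})_{ij}|\le\bar q(i-j)$.
\end{lemma}

\begin{proof}
Let $\beta(x)=w(x)(1-e^{-\eta|x|})$. By dominated convergence, we can choose $\eta>0$ with $\|\beta\|_1\le m/4$. For $k\in\Z^d$ put $\chi_k(i)=e^{-\eta|i-k|}$ and $E_k=\|\chi_ku\|_2$. Since $|\chi_{k-x}-\chi_k|\le(1-e^{-\eta|x|})(\chi_{k-x}+\chi_k)$,
\[
\|\chi_kAu-A\chi_ku\|_2\le\sum_xw(x)\|(\chi_{k-x}-\chi_k)u\|_2\le(\beta*E)_k+\tfrac m4E_k .
\]
Multiplication by $\chi_k$ commutes with $D(s)\ge0$. Differentiating $E_k^2$ therefore gives $\dot E\le-\frac{3m}4E+\beta*E$. Moreover, $|u_k|\le E_k\le(\chi_0*|u|)_k$. By Gronwall's lemma we can take
\[
q_s=e^{-3ms/4}\sum_{n\ge0}\frac{s^n}{n!}\,\beta^{*n}*\chi_0,
\]
and $\|q_s\|_1\le e^{-ms/2}\|\chi_0\|_1$. The last claim follows from $A^{-1}=\int_0^\infty e^{-sA}\di s$.
\end{proof}

Fix $(r,a)\in\mathcal R\times\R$. After scaling, we may assume $\widehat r\ge2$. Call a symmetric matrix $\Sigma$ on a finite set $\Lambda$ \emph{admissible} if $\Sigma\ge2$ and $|\Sigma_{ij}|\le|r(i-j)|$. The matrix $(r(i-j))_{i,j\in\Lambda}$ is admissible. No constant in this subsection depends on $\Lambda$ or on the admissible matrix.

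Let $\Phi$ be the standard normal distribution function and put
\[
V(y):=-\log\Phi(y-a),\qquad\Psi_n(y):=\frac{\Phi^{(n)}(y-a)}{\Phi(y-a)}.
\]
A Gaussian vector $X$ with covariance $\Sigma$ is the sum of a vector $X^\circ$ with covariance $\Sigma-1$ and an independent standard normal vector. Hence
\begin{equation}\label{eqn:split}
\PP(X_i\ge a,\ i\in\Lambda)=\EE\prod_{i\in\Lambda}\Phi(X_i^\circ-a).
\end{equation}
Given persistence, $X^\circ$ has the law
\[
\mu(\mathrm dy)\propto\exp\Big(-\tfrac12\langle y,Ay\rangle-\sum_iV(y_i)\Big)\di y,\qquad A:=(\Sigma-1)^{-1}.
\]
We have $A\ge1/\|r\|_1$. Lemma~\ref{lem:propagator}, applied to $\Sigma-1$, gives $|A_{ij}|\le w(i-j)$ for a fixed $w\in\ell^1$. From now on, $q_s$ and $\bar q$ refer to this $w$ and $m=1/\|r\|_1$.

\begin{lemma}\label{lem:Phi}
The functions $V$ and $\Psi_n$ are holomorphic near the strip $|\im z|\le1$, and:
\begin{enumerate}
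\item[(a)] on $\R$ we have $0\le V''\le1$ and $|V^{(k+1)}|\le7\,k!$ for $k\ge1$;
\item[(b)] for every $\alpha>0$ there is $C_\alpha\ge1$ with $|\Psi_n(z)|\le(C_\alpha\sqrt n)^ne^{\alpha(\re z)^2}$ on the strip, for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $y$, let $Z_y$ be a standard normal variable conditioned to exceed $-y$. Then
\[
\Phi(y+z)=\Phi(y)\,e^{-z^2/2}\,\EE e^{zZ_y},\qquad z\in\C .
\]
Thus $(\log\Phi)''(y)=\operatorname{Var}Z_y-1$, and log-concavity of $\Phi$ gives $\operatorname{Var}Z_y\le1$. For real $|v|\le1$ it follows that $|\EE e^{iv(Z_y-\EE Z_y)}-1|\le\frac12$. Therefore
\[
|\Phi(y+iv)|\ge\tfrac12\Phi(y),\qquad|(\log\Phi)''(y+iv)|\le1+2+4.
\]
Cauchy's estimates give (a).

For real $t,v$, the same identity, log-concavity and $\Phi'(y)/\Phi(y)\le1+|y|$ yield
\[
|\Phi(y+t+iv)|\le e^{v^2/2}\Phi(y+t)\le e^{v^2/2+|t|(1+|y|)}\Phi(y).
\]
For $|v|\le1$, Cauchy's estimate on a circle of radius $\sqrt n$ now gives $|\Phi^{(n)}(y+iv)|\le n^{n/2}e^{2n+\sqrt n(1+|y|)}\Phi(y)$. Part (b) follows from $\sqrt n\,|x|\le\alpha x^2+n/(4\alpha)$.
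\end{proof}

The measure $\mu$ is the limit law of the Langevin process
\begin{equation}\label{eqn:langevin}
\mathrm dY_i=-\big((AY)_i+V'(Y_i)\big)\di s+\sqrt2\di B_i,\qquad Y(0)=0,
\end{equation}
where the $B_i$ are independent Brownian motions. We need a moment bound in which each site is observed at its own time.

\begin{lemma}\label{lem:moment}
There are $\alpha>0$ and $C_0\ge1$ such that $H(y):=e^{\alpha(|y|+1)^2}$ satisfies
\[
\EE\prod_{j\in S}H(Y_j(s_j))\le C_0^{|S|}\qquad\text{for all }S\subset\Lambda\text{ and }s_j\ge0.
\]
\end{lemma}

\begin{proof}
Let $\mathrm dZ_i=-Z_i\di s+\sqrt2\di B_i$ with $Z(0)=0$, and put $Z=0$ outside $\Lambda\times[0,\infty)$. The difference $u=Y-Z$ solves
\[
\dot u=-(A+D(s))u+Z-AZ-V'(Z),
\]
where $D_{ii}(s)\ge0$ is an average of values of $V''$. Use Lemma~\ref{lem:propagator}, Duhamel's formula and $|V'(z)|\le C+|z|$. They give a fixed finite measure $\varrho$ on $\Z^d\times[0,\infty)$ with
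\[
|Y_j(s)|\le C+\int|Z_{j-x}(s-s')|\,\varrho(\mathrm dx,\mathrm ds').
\]
By the Cauchy--Schwarz inequality,
\[
\sum_{j\in S}(|Y_j(s_j)|+1)^2\le C|S|+C\sum_k\int Z_k(s)^2\,\varrho_k(\mathrm ds).
\]
Here $\varrho_k$ is a deterministic measure of mass $|\varrho_k|=\sum_{j\in S}\varrho(\{j-k\}\times[0,\infty))$. So $|\varrho_k|\le|\varrho|$ and $\sum_k|\varrho_k|\le|S||\varrho|$. The $Z_k$ are independent centred Gaussian processes with variance at most $1$. If $\alpha C|\varrho|\le\frac14$, Jensen's inequality gives
\[
\EE\exp\Big(\alpha C\int Z_k^2\di\varrho_k\Big)\le(1-2\alpha C|\varrho_k|)^{-1/2}\le e^{2\alpha C|\varrho_k|}.
\]
Multiplying over $k$ proves the lemma.
\end{proof}

Fix this $\alpha$. Let $\mathcal G$ be the set of functions $G$ that are holomorphic near the strip $|\im z|\le1$, real on $\R$, bounded on the strip, and satisfy $|G(z)|\le e^{\alpha(\re z)^2}$ there. Denote joint cumulants under $\mu$ by $\kappa$. For non-empty $S\subset\Lambda$ put
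\[
\kappa^*(S):=\sup_{G_j\in\mathcal G}\big|\kappa\big(G_j(y_j):j\in S\big)\big|.
\]
By Lemma~\ref{lem:Phi}(b), the function $(C_\alpha\sqrt n)^{-n}\Psi_n(z)e^{-\delta(z^2+1)}$ lies in $\mathcal G$ for every $\delta>0$. Letting $\delta\to0$, we get
\begin{equation}\label{eqn:cumPsi}
\big|\kappa\big(\Psi_{d_j}(y_j):j\in S\big)\big|\le\kappa^*(S)\prod_{j\in S}\big(C_\alpha\sqrt{d_j}\big)^{d_j},\qquad d_j\ge1.
\end{equation}
The next lemma is the main estimate in discrete time.

\begin{lemma}\label{lem:cumulant}
There is $\tau\in(0,1)$ such that $\sum_{S\ni i}\tau^{|S|}\kappa^*(S)\le\frac12$ for all $i\in\Lambda$.
\end{lemma}

\begin{proof}
Fix $S\ni i$ and functions $G_j\in\mathcal G$, $j\in S$. For $t\in\R^{S\setminus i}$, define $\mu^t$ and $Y^t$ by replacing $V$ with $V-t_jG_j$ at each site $j\in S\setminus i$. Write $\partial_B=\prod_{j\in B}\partial/\partial t_j$, evaluated at $t=0$. The cumulant of the $G_j(y_j)$ equals $\partial_{S\setminus i}\int G_i(y_i)\di\mu^t$.

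For $t$ near $0$, the perturbed potential is uniformly convex, so $Y^t(s)$ converges in law to $\mu^t$ as $s\to\infty$. Each $t$-derivative of $Y^t$ solves a uniformly contracting linear equation. Its source is a polynomial in lower derivatives with bounded coefficients. So each such derivative is bounded uniformly in $s$, $t$ and the noise. By the Arzel\`a--Ascoli theorem, $\EE G_i(Y_i^t(s))$ converges together with all its $t$-derivatives. Let $u^B=\partial_BY^t$, and let $\cP(B)$ be the set of partitions of $B$; the empty set has one partition, with no blocks. The chain rule gives
\begin{equation}\label{eqn:cumlimit}
\kappa\big(G_j(y_j):j\in S\big)=\lim_{s\to\infty}\EE\sum_{\pi\in\cP(S\setminus i)}G_i^{(|\pi|)}(Y_i(s))\prod_{B\in\pi}u_i^B(s).
\end{equation}

For non-empty $B$, differentiating \eqref{eqn:langevin} gives $\dot u^B=-(A+\operatorname{diag}V''(Y))u^B+R^B$ and $u^B(0)=0$, where
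\begin{align*}
R_k^B={}&-\sum_{\pi\in\cP(B),\,|\pi|\ge2}V^{(|\pi|+1)}(Y_k)\prod_{B'\in\pi}u_k^{B'}\\
&+\ind_{k\in B}\sum_{\pi\in\cP(B\setminus k)}G_k^{(|\pi|+1)}(Y_k)\prod_{B'\in\pi}u_k^{B'}.
\end{align*}
Accordingly, define numbers $c_l^B$, for $l\in\Lambda$ and non-empty $B\subset\Lambda$, recursively by
\begin{align*}
c_l^B=\sum_{k\in\Lambda}\bar q(l-k)\Big[&7\sum_{\pi\in\cP(B),\,|\pi|\ge2}|\pi|!\prod_{B'\in\pi}c_k^{B'}\\
&+\ind_{k\in B}\sum_{\pi\in\cP(B\setminus k)}(|\pi|+1)!\prod_{B'\in\pi}c_k^{B'}\Big].
\end{align*}
They do not depend on $S$ or on the $G_j$. Cauchy's estimates give $|G_k^{(n)}|\le n!\,H$ on $\R$. By induction on $|B|$, using Duhamel's formula and Lemmas~\ref{lem:propagator} and~\ref{lem:Phi}(a),
\[
|u_l^B(s)|\le\int\prod_{j\in B}H(Y_j(s_j))\;\varrho_{l,s}^B\big(\mathrm d(s_j)_{j\in B}\big)
\]
for a deterministic measure $\varrho^B_{l,s}$ of mass at most $c_l^B$. Each site $j\in B$ contributes exactly one factor $H$, which comes from a derivative of $G_j$. So Lemma~\ref{lem:moment} applies, and \eqref{eqn:cumlimit} yields
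\begin{equation}\label{eqn:kappac}
\kappa^*(S)\le C_0^{|S|}\sum_{\pi\in\cP(S\setminus i)}|\pi|!\prod_{B\in\pi}c_i^B .
\end{equation}

Let $M=\max(1,\|\bar q\|_1)$, $\sigma=1/(28M)$ and $\tau_0=\sigma/(8M)$. Put
\[
\sigma_n=\max_l\sum_{1\le|B|\le n}\tau_0^{|B|}c_l^B,\qquad\sigma_0=0.
\]
The sum of $\prod\tau_0^{|B'|}c_k^{B'}$ over unordered families of $h$ disjoint non-empty sets $B'$ of size less than $n$ is at most $\sigma_{n-1}^h/h!$. Hence $\sigma_{n-1}\le\sigma$ implies
\[
\sigma_n\le M\Big[7\sum_{h\ge2}\sigma^h+\tau_0\sum_{h\ge0}(h+1)\sigma^h\Big]\le M(14\sigma^2+4\tau_0)=\sigma .
\]
So $\sigma_n\le\sigma$ for all $n$. With $\tau=\tau_0/C_0$, we obtain from \eqref{eqn:kappac} in the same way that $\sum_{S\ni i}\tau^{|S|}\kappa^*(S)\le\tau_0\sum_{h\ge0}\sigma^h\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
\emph{Step 1: the expansion.} Let $\Sigma=(r(i-j))_{i,j\in\Lambda}$. A \emph{link} $\ell$ is a site $i\in\Lambda$ or an ordered pair $(i,j)\in\Lambda^2$, and $|\ell|$ is $1$ or $2$ accordingly. For complex numbers $z=(z_\ell)$, let $p(z)$ be the integral over $[a,\infty)^\Lambda$ of the Gaussian density with mean $(z_i)$ and covariance $(\Sigma_{ij}+z_{(i,j)}+z_{(j,i)})$. The choice $z_i=-u$, $z_{(i,j)}=b(i-j)/2$ gives $p_\Lambda(r+b,a+u)$.

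The function $p$ is holomorphic where $\sum_j(|z_{(i,j)}|+|z_{(j,i)}|)<1$ for all $i$. This set is a union of polydiscs centred at $0$, so the Taylor series of $p$ converges absolutely there. By the heat equation, $\partial/\partial z_i$ and $\partial/\partial z_{(i,j)}$ act on the product in \eqref{eqn:split} as $\partial_i$ and $\partial_i\partial_j$. Hence
\[
\frac{p(z)}{p(0)}=\sum_{n}\prod_\ell\frac{z_\ell^{n_\ell}}{n_\ell!}\int\prod_{i:\,d_i\ge1}\Psi_{d_i}(y_i)\di\mu .
\]
Here $n=(n_\ell)$ runs over multi-indices, and $d_i=n_i+\sum_j(n_{(i,j)}+n_{(j,i)})$.

Write each integral as a sum of products of cumulants, over the partitions $\pi$ of the support $\{i:d_i\ge1\}$. Join two sites $i,j$ if they lie in the same block of $\pi$ or if $n_{(i,j)}\ge1$. The weight of $(n,\pi)$ factorises over the connected components. So $p(z)/p(0)$ is a sum $\Xi$ as in Lemma~\ref{lem:polymer}, with $J=\Lambda$, where $\zeta(S)$ is the total weight of the connected pairs $(n,\pi)$ with support $S$.

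\emph{Step 2: the bound on $\zeta$.} Let $\mathfrak m=\sum_{k\ge1}e^{-3k}\delta_{\sqrt k}$. This measure on $[1,\infty)$ satisfies
\[
k^{k/2}\le\int(e^3s)^k\,\mathfrak m(\mathrm ds)\quad(k\ge1),\qquad
\int se^{2s^2}\mathfrak m(\mathrm ds)\le\sum_{k\ge1}ke^{-k}<1 .
\]
Put $x_\ell=|z_\ell|(e^4C_\alpha/\tau)^{|\ell|}$. Choose $\varepsilon$ so small that $\|b\|_1,|u|<\varepsilon$ implies
\begin{equation}\label{eqn:smallx}
x_i+\sum_j\big(x_{(i,j)}+x_{(j,i)}\big)\le1\qquad\text{for all }i.
\end{equation}
Write $s_{(i,j)}=s_is_j$. Since $\sum_\ell|\ell|n_\ell=\sum_id_i\ge|S|$, inequality \eqref{eqn:cumPsi} gives
\[
e^{|S|}|\zeta(S)|\le\sum_{\pi\in\cP(S)}\prod_{B\in\pi}\tau^{|B|}\kappa^*(B)\int\sum_n\prod_\ell\frac{(x_\ell s_\ell)^{n_\ell}}{n_\ell!}\prod_{j\in S}\mathfrak m(\mathrm ds_j).
\]
The inner sum is over the $n$ that use only links inside $S$ and connect the blocks of $\pi$. Every such $n$ is positive on a set $\mathcal T$ of pairs that forms a spanning tree on the blocks. Also, $\sum_\ell x_\ell s_\ell\le\sum_{j\in S}s_j^2$ by \eqref{eqn:smallx}. Using $e^x-1\le xe^x$, we see that the inner sum is at most
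\[
\prod_{j\in S}e^{s_j^2}\sum_{\mathcal T}\prod_{\ell\in\mathcal T}x_\ell s_\ell .
\]
Thus $\sum_{S\ni i}e^{|S|}|\zeta(S)|$ is at most the total weight of all trees of disjoint blocks that contain $i$, where a tree has the weight
\[
\prod_B\tau^{|B|}\kappa^*(B)\ \prod_{\ell\in\mathcal T}x_\ell\ \prod_j\int s^{\deg_{\mathcal T}(j)}e^{s^2}\mathfrak m(\mathrm ds).
\]

Root the tree at $i$ and increase $\deg_{\mathcal T}(i)$ by one, which can only increase the weight. Let $w_h$ be the maximum over $i$ of the resulting total weight of trees with at most $h$ generations of blocks, so that $w_0=0$. A rooted tree consists of a block $B\ni i$ and, for each $j\in B$, an unordered set of links from $j$ to the roots of subtrees. Dropping the disjointness and using \eqref{eqn:smallx}, we get
\[
w_{h+1}\le\max_i\sum_{B\ni i}\tau^{|B|}\kappa^*(B)\Big(\int se^{s^2}\sum_{k\ge0}\frac{(sw_h)^k}{k!}\,\mathfrak m(\mathrm ds)\Big)^{|B|}.
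\]
If $w_h\le1$, the bracket is less than $1$, and Lemma~\ref{lem:cumulant} gives $w_{h+1}\le\frac12$. Hence $\sum_{S\ni i}e^{|S|}|\zeta(S)|\le\frac12<1-e^{-1}$. Lemma~\ref{lem:polymer} with $\varkappa=1$ proves \eqref{eqn:zerofree}.

\emph{Step 3: the limit.} Split $\Lambda$ into parts $\Lambda_k$, and let $\Sigma'$ be the corresponding block diagonal part of $\Sigma$. All matrices on the segment from $\Sigma'$ to $\Sigma$ are admissible. Along it, the logarithm of \eqref{eqn:split} has the derivative
\[
\frac12\sum r(i-j)\int\Psi_1(y_i)\Psi_1(y_j)\di\mu,
\]
where the sum is over $i,j$ in different parts. The integrals are uniformly bounded, by \eqref{eqn:cumPsi} and Lemma~\ref{lem:cumulant}. So
\[
\Big|\log p_\Lambda(r,a)-\sum_k\log p_{\Lambda_k}(r,a)\Big|\le C\sum_k\sum_{i\in\Lambda_k,\,j\notin\Lambda_k}|r(i-j)|.
\]
Let $t_N=N^{-d}\log p_{\{1,\dots,N\}^d}(r,a)$. Cut the cube of side $N$ into cubes of side $N_0$ and $o(N^d)$ single sites. Since $r\in\ell^1$, the last bound shows that $\limsup_N|t_N-t_{N_0}|\to0$ as $N_0\to\infty$. So $t_N$ converges for every $(r,a)\in\mathcal R\times\R$. Analyticity now follows from \eqref{eqn:zerofree} and Lemma~\ref{lem:vitali}.
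\end{proof}

\subsection{Continuous time}

In continuous time no white noise can be split off from $X$, so we split $X$ into two independent halves with the same law. We impose the constraint on a finite set $F\subset\R$ and prove bounds that are uniform in $F$.

Fix $f\in\cF_L$ and $|a|\le L$. The constants $c,C>0$ depend only on $L$ and $\eta$. We write $\|\cdot\|$ for the norm of $L^2(\R)$ and $\|\cdot\|_{I_j}$ for that of $L^2(I_j)$, where $I_j=[j,j+1)$. For standard Gaussian inequalities we refer to \cite{Bogachev}.

Let $k$ be the real even function with $\widehat k=\sqrt{f/2}$, and let $k_t=k(\cdot-t)$. Then $X_t=W(k_t)+W'(k_t)$ for two independent white noises $W,W'$. With $\gamma=1/(3L)$, the bound on $(\log f)'$ gives
\begin{equation}\label{eqn:CT}
|f(\omega+iy)-f(\omega)|\le\tfrac12f(\omega),\qquad\omega\in\R,\ |y|\le\gamma .
\end{equation}
By the Paley--Wiener theorem, $e^{yx}k(x)$ has the Fourier transform $\widehat k(\omega-iy)$ for $|y|\le\gamma$. Together with the moment condition on $f$, this gives, with $\delta=1/(2L)$,
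\begin{equation}\label{eqn:k}
\|e^{\gamma|x|}k\|\le C,\qquad\|k_t-k_s\|\le C|t-s|^\delta .
\end{equation}
In particular, $\EE\sup_{[0,1]}|X|\le C$ by Dudley's bound.

Put $Kw=(\int k_tw)_{t\in F}$ and $K^*\nu=\sum_{t\in F}\nu_tk_t$. The matrix $\Sigma=KK^*$ is positive definite, since $f>0$. For $v\in[1,2]$, $m\in\R^F$ and $Z\sim\mathcal N(0,\Sigma)$ let
\[
h_v(m):=\PP(m_t+\sqrt v\,Z_t\ge a\text{ for all }t\in F),\qquad\nu^v(m):=\nabla\log h_v(m).
\]
Thus $h_2(0)=\PP(X\ge a\text{ on }F)$. Since $h_v$ is increasing, $\nu^v(m)$ has non-negative entries, and we also view it as a measure on $F$.

\begin{lemma}\label{lem:lipschitz}
For $v\in[1,2]$, $m\in\R^F$, $|y|\le\gamma$ and real $w$ with $\|e^{yx}w\|<\infty$,
\[
\big\|e^{yx}K^*\big(\nu^v(m+Kw)-\nu^v(m)\big)\big\|\le3\,\|e^{yx}w\| .
\]
\end{lemma}

\begin{proof}
Let $E=\operatorname{diag}(e^{yt})_{t\in F}$. For $\psi\in\R^F$ put $P(\omega)=|\sum_te^{yt}\psi_te^{i\omega t}|^2$ and $N(\psi)^2=\frac1{4\pi}\int Pf$. By Fourier inversion,
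\begin{align*}
\langle E^2\psi,\Sigma\psi\rangle&=\frac1{4\pi}\int P(\omega)f(\omega-iy)\di\omega,\\
\|e^{yx}K^*\psi\|^2=\|e^{-yx}K^*E^2\psi\|^2&=\frac1{4\pi}\int P(\omega)\,|f(\omega-iy)|\di\omega .
\end{align*}
So \eqref{eqn:CT} gives
\begin{equation}\label{eqn:three}
\begin{gathered}
\langle E^2\psi,\Sigma\psi\rangle\ge\tfrac12N(\psi)^2,\qquad
\|e^{yx}K^*\psi\|\le\sqrt{3/2}\,N(\psi),\\
\langle E^2\psi,Kw\rangle\le\sqrt{3/2}\,N(\psi)\,\|e^{yx}w\|.
\end{gathered}
\end{equation}

The vector $m+v\Sigma\nu^v(m)$ is the mean of $\mathcal N(m,v\Sigma)$ reweighted by the indicator of $\{x\ge a\}$. Replace this indicator by $\prod_t\Phi(n(x_t-a))$. The means converge as $n\to\infty$, so it suffices to prove the lemma for this smooth log-concave weight.

Run the Langevin processes of the reweighted measures for $m+Kw$ and for $m$, with the same noise and the same starting point. Their difference $u$ satisfies $u(0)=0$ and
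\[
\dot u+D(s)u=\psi,\qquad\text{where }\psi:=(v\Sigma)^{-1}(Kw-u)
\]
and $D(s)\ge0$ is diagonal. Hence $\int_0^S\psi_tu_t\di s\ge\frac12u_t(S)^2\ge0$ for each single $t\in F$. Multiply by $e^{2yt}$, sum over $t$ and insert $u=Kw-v\Sigma\psi$. By \eqref{eqn:three} and $v\ge1$,
\[
\frac12\int_0^SN(\psi)^2\di s\le\sqrt{3/2}\,\|e^{yx}w\|\int_0^SN(\psi)\di s .
\]
The Cauchy--Schwarz inequality and \eqref{eqn:three} now give
\[
\frac1S\int_0^S\|e^{yx}K^*\psi(s)\|\di s\le3\,\|e^{yx}w\|.
\]
Both Langevin processes have uniformly convex potentials, so their means converge to the equilibrium means. Therefore $\EE\psi(s)\to\nu^v(m)-\nu^v(m+Kw)$. Take expectations and let $S\to\infty$.
\end{proof}

\begin{lemma}\label{lem:mass}
There is a function $\chi$ with $\sum_l\|\chi\|_{I_l}\le C$ such that every measure $\nu\ge0$ on $F$ satisfies
\begin{equation}\label{eqn:test}
\nu(I_j)\le\langle K^*\nu,\chi(\cdot-j)\rangle,\qquad j\in\Z.
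\end{equation}
For $\nu=\nu^2(0)$, both sides are at most $C$.
\end{lemma}

\begin{proof}
Define $\chi$ by $k*\chi=2e^{-x^2/2}$. Since $2e^{-x^2/2}\ge\ind_{[0,1]}$, we get \eqref{eqn:test}. The function $1/\widehat k$ and its derivative are bounded by $Ce^{L|\omega|}$. So $\widehat\chi$ has $H^1$-norm at most $C$, which gives $\|(1+|x|)\chi\|\le C$ and $\sum_l\|\chi\|_{I_l}\le C$.

It remains to show that $\|K^*\nu^2(0)\|_{I_j}\le C$ for all $j$. Let $w(x)=M+(x-j)^2$. Then $(Kw)_t\ge c(M+(t-j)^2)-C$. Apply Markov's inequality to $\sup_{I_l}|X|$ and sum over $l$. This gives $h_2(Kw)\ge\frac12$ for some $M=M(L)$.

Differentiating the Gaussian density shows that $\|K^*\nabla h_2\|^2=\langle\nabla h_2,\Sigma\nabla h_2\rangle\le1$ everywhere. Hence $\|K^*\nu^2(Kw)\|\le2$. Now pass from $0$ to $w$ by adding the pieces $w\ind_{I_l}$ one at a time. Lemma~\ref{lem:lipschitz} with $y=\pm\gamma$ yields
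\[
\|K^*\nu^2(0)\|_{I_j}\le2+C\sum_le^{-\gamma|j-l|}\|w\|_{I_l}\le C.\qedhere
\]
\end{proof}

Let $\mu$ now be the law of $W$ given $\{X\ge a\text{ on }F\}$. Its density with respect to the law of white noise is $h_1(KW)/h_2(0)$. For a random variable $Y$ with values in $\C$ or $L^2(\R)$, let
\[
\|Y\|_*:=\sup_{p\ge1}p^{-1/2}(\EE\|Y\|^p)^{1/p}.
\]

\begin{lemma}\label{lem:factor}
There are independent random elements $(\xi_j)_{j\in\Z}$, a white noise $W$ whose restriction to $I_j$ is a function of $\xi_j$, and a random $U\in\operatorname{span}\{k_t:t\in F\}$, such that $W+U$ has the law $\mu$. Moreover, $U_j:=U\ind_{I_j}$ and $U_j^R:=\EE[U_j\mid\xi_{j-R},\dots,\xi_{j+R}]$ satisfy
\[
\|U_j\|_*\le C,\qquad\|U_j-U_j^R\|_*\le Ce^{-cR},\qquad R=0,1,2,\dots
\]
\end{lemma}

\begin{proof}
Take a white noise on $[0,1]\times\R$, and let $\xi_j$ be its restriction to $[0,1]\times I_j$. Let $B_s$ be its integral over $[0,s]$ in the first variable, and put $W=B_1$. Solve
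\[
m_s=K(B_s+U(s)),\qquad U(s)=K^*\int_0^s\nu^{2-s'}(m_{s'})\di s',\qquad0\le s\le1.
\]
This is a finite-dimensional equation with additive noise. Its drift is Lipschitz by Lemma~\ref{lem:lipschitz}, so it can be solved path by path. Put $U=U(1)=K^*\bar\nu$, where $\bar\nu=\int_0^1\nu^{2-s}(m_s)\di s\ge0$.

By Girsanov's theorem, $B+U(\cdot)$ has the law of $B$ reweighted by the bounded martingale $h_{2-s}(KB_s)/h_2(0)$. So $W+U$ has the law $\mu$, and
\begin{equation}\label{eqn:meannu}
\EE\,\nu^{2-s}(m_s)=\frac{\EE\,\nabla h_{2-s}(KB_s)}{h_2(0)}=\nu^2(0).
\end{equation}

Shift the noise by $g\in L^2([0,1]\times\R)$, and let $\delta U$ be the resulting change of $U$. Lemma~\ref{lem:lipschitz} and Gronwall's lemma give $\|e^{yx}\delta U\|\le e^3\|e^{yx}g\|_{L^2}$ for $|y|\le\gamma$. With $y=0$, we see that $U$ is a $C$-Lipschitz function of the noise. Suppose next that $g$ vanishes for $x\in[j-R,j+R+1)$. Shifting first by its left part and then by its right part, with $y=\pm\gamma$, we get
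\begin{equation}\label{eqn:far}
\|\delta U\|_{I_j}\le Ce^{-\gamma R}\|g\|_{L^2}.
\end{equation}

By Gaussian concentration, a real $\lambda$-Lipschitz function $Y$ of the noise satisfies $\|Y-\EE Y\|_*\le C\lambda$. Apply this to $\langle U,\chi(\cdot-l)\rangle$. By Lemma~\ref{lem:mass} and \eqref{eqn:meannu}, we obtain $\|\bar\nu(I_l)\|_*\le C$ for all $l$. Since $\|k_t\|_{I_j}\le Ce^{-\gamma|t-j|}$, it follows that $\|U_j\|_*\le C$.

Let $P_n$ be the orthogonal projection of $L^2(I_j)$ onto the functions that are constant on $n$ subintervals of equal length. By \eqref{eqn:k},
\[
\|(1-P_n)k_t\|_{I_j}\le C\min(n^{-\delta},e^{-\gamma|t-j|})\le Cn^{-\delta/2}e^{-\gamma|t-j|/2}.
\]
Integrating against $\bar\nu$ gives $\|(1-P_n)U_j\|_*\le Cn^{-\delta/2}$. By Jensen's inequality, the same holds for $U_j^R$. Next apply concentration to each of the $n$ coordinates of $P_nU_j$, conditionally on $\xi_{j-R},\dots,\xi_{j+R}$. By \eqref{eqn:far}, we get $\|P_n(U_j-U_j^R)\|_*\le Cne^{-\gamma R}$. The choice $n=\lceil e^{\gamma R/2}\rceil$ finishes the proof.
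\end{proof}

The next lemma uses that time is one-dimensional. Its proof relies on Finner's inequality \cite{Finner}: if each $g_\alpha$ is a function of the independent variables $\xi_j$, $j\in S_\alpha$, and $\sum_{\alpha:\,j\in S_\alpha}1/p_\alpha\le1$ for every $j$, then $\EE\prod_\alpha|g_\alpha|\le\prod_\alpha\|g_\alpha\|_{L^{p_\alpha}}$.

\begin{lemma}\label{lem:mayer}
For $c\in(0,1]$ there is $\varepsilon_0>0$ with the following property. Let $(\xi_j)_{j\in\Z}$ be independent and $J\subset\Z$ finite. For $j\in J$ and integers $R\ge0$, let $Q_{j,R}$ be a complex function of $\xi_{j-R},\dots,\xi_{j+R}$ with
\[
\|Q_{j,R}\|_{L^p}\le\varepsilon_0\,p\,e^{-cR}\qquad\text{for all }p\ge1.
\]
Then $Q=\sum_{j,R}Q_{j,R}$ satisfies $e^{-|J|}\le|\EE e^Q|\le\EE|e^Q|\le e^{|J|}$.
\end{lemma}

\begin{proof}
Assume first that only finitely many $Q_{j,R}$ are non-zero. Let $g_{j,R}=e^{Q_{j,R}}-1$ and $p_R=4(R+1)^3$. Since $\sum_R(2R+1)/p_R<1$, Finner's inequality applies with these exponents. For small $\varepsilon_0$, the exponential series and $n^n\le e^nn!$ give
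\[
\|g_{j,R}\|_{L^{p_R}}\le\sum_{n\ge1}(e\varepsilon_0p_Re^{-cR})^n\le C\varepsilon_0e^{-cR/2}.
\]
Expand $e^Q=\prod(1+g_{j,R})$. In each term, group the factors into connected components, joining two factors if their intervals $\{j-R,\dots,j+R\}$ intersect. By independence, $\EE e^Q$ is a sum $\Xi$ as in Lemma~\ref{lem:polymer}. The sets $S$ are intervals meeting $J$, and $\zeta(S)$ is the sum of $\EE\prod g_{j,R}$ over the connected families whose intervals have union $S$.

For such a family, $\sum(2R+1)\ge|S|$. Hence
\[
|\zeta(S)|\le e^{-c|S|/8}\Big(\prod_{j\in S}\prod_{R\ge0}\big(1+C\varepsilon_0e^{-cR/4}\big)-1\Big)\le e^{-c|S|/8}\big(e^{C\varepsilon_0|S|}-1\big).
\]
A point lies in $n$ intervals of length $n$, and $\sum_nne^{-cn/16}(e^{C\varepsilon_0n}-1)\to0$ as $\varepsilon_0\to0$. So Lemma~\ref{lem:polymer} applies with $\varkappa=c/16$. Using it for $Q$ and for $\re Q$ gives the claim.

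In general, truncate the sum over $R$. After halving $\varepsilon_0$, the upper bound also applies to twice the truncated sums. This gives the uniform integrability needed to remove the truncation.
\end{proof}

We change the spectral density and the level by a quadratic tilt of $W$. For an integer $T\ge1$, let $\Pi$ denote multiplication by the indicator of $[-T,2T)$. For an even $\beta\in L^2$ and a number $\lambda$, put
\begin{equation}\label{eqn:Q}
Q(W):=\frac12\iint_{[-T,2T)^2}\beta(x-x')\,W(\mathrm dx)W(\mathrm dx')+\lambda W(\Pi\ind),
\end{equation}
where the first term is a double Wiener integral. We also write $\beta$ for the operator of convolution with $\beta$. The last lemma shows that the cutoff $\Pi$ does not affect the exponent.

\begin{lemma}\label{lem:cutoff}
Let $k$ be any real function that satisfies \eqref{eqn:k} for some $\gamma,\delta,C>0$. Let $\beta,\lambda$ be real with $\int e^{\gamma|x|}|\beta(x)|\di x\le\frac12$. Let $X^\circ$ be a continuous centred stationary Gaussian process, independent of $W$, with spectral density $f^\circ\ge0$ (possibly zero). Assume that $\tilde f:=|\widehat k|^2/(1-\widehat\beta)+f^\circ$ lies in $\cF$. Then $\tilde\PP_T:=e^{Q(W)}\PP/\EE e^{Q(W)}$ satisfies
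\[
-\frac1T\log\tilde\PP_T\big(W(k_t)+X^\circ_t\ge a\text{ on }[0,T]\big)\longrightarrow\theta\Big(\tilde f,\ a-\frac{\lambda\widehat k(0)}{1-\widehat\beta(0)}\Big).
\]
\end{lemma}

\begin{proof}
Let $\beta_T=\Pi\beta\Pi$. Diagonalising $\beta_T$ shows that, under $\tilde\PP_T$, the noise $W$ is Gaussian with covariance $(1-\beta_T)^{-1}$ and mean $\lambda(1-\beta_T)^{-1}\Pi\ind$. So the process in question has the law that
\[
W\big((1-\beta_T)^{-1/2}k_t\big)+X^\circ_t+\lambda\big\langle\Pi\ind,(1-\beta_T)^{-1}k_t\big\rangle
\]
has under $\PP$. If $\Pi$ is omitted everywhere, this becomes a stationary process with spectral density $\tilde f$ and mean $\lambda\widehat k(0)/(1-\widehat\beta(0))$.

Let $t\in[0,T]$. Both $\beta$ and $\beta_T$ have norm at most $\frac12$ on $L^2(\R)$, and also for the norm $\|e^{\gamma|x-t|}\cdot\|$. Moreover, $\|(\beta_T-\beta)g\|\le e^{-\gamma T}\|e^{\gamma|x-t|}g\|$. Telescoping gives
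\[
\|(\beta_T^n-\beta^n)k_t\|\le Cn2^{-n}e^{-\gamma T}.
\]
Summing the power series, we see that the means of the two processes differ by $o(1)$, uniformly on $[0,T]$. The difference $\Delta$ of their centred parts satisfies $\|\Delta_t\|_{L^2}\le Ce^{-\gamma T}$ and $\|\Delta_t-\Delta_s\|_{L^2}\le C|t-s|^\delta$. By the inequalities of Dudley and Borell, $\PP(\sup_{[0,T]}|\Delta|>\epsilon)$ decays faster than exponentially in $T$, for every $\epsilon>0$. The claim follows since $\theta(\tilde f,\cdot)$ is finite and continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuous}]
It suffices to prove the second statement, since it can be applied with $fe^{\widehat b}\in\cF$ in place of $f$. Let $b,u$ be complex with $\max(\|b\|_\eta,|u|)<2\varepsilon$. Young's inequality gives
\begin{equation}\label{eqn:young}
\|b^{*n}\|_{\eta/2}\le\|e^{\eta|x|/2}b\|_{L^1}^{n-1}\,\|b\|_\eta\le(C\|b\|_\eta)^n .
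\end{equation}
So, for small $\varepsilon$, the equations
\[
\widehat\beta=1-\frac1{2e^{\widehat b}-1},\qquad\lambda=-u\,\frac{1-\widehat\beta(0)}{\widehat k(0)}
\]
define a holomorphic map $(b,u)\mapsto(\beta,\lambda)$ with $\|\beta\|_{\eta/2}+|\lambda|\le C\varepsilon$. With $Q$ as in \eqref{eqn:Q} and $F\subset[0,T]$ finite, put
\[
Z_{T,F}(b,u):=\frac{\int e^Q\di\mu}{\EE e^{Q(W)}}=\frac{\EE e^{Q(W+U)}}{\EE e^{Q(W)}}.
\]

We check the assumptions of Lemma~\ref{lem:mayer} with $J=\{-T,\dots,2T-1\}$. Let $\beta_{ij}$ be the operator with kernel $\beta(x-x')$ on $I_i\times I_j$, and let $\mathcal I_{ij}$ be the double Wiener integral of this kernel. Its Hilbert--Schmidt norm is at most $C\varepsilon e^{-c|i-j|}$. So $\beta_{ij}W$ is a Gaussian element of $L^2(I_i)$, and hypercontractivity gives
\[
\|\beta_{ij}W\|_*\le C\varepsilon e^{-c|i-j|},\qquad\|\mathcal I_{ij}\|_{L^p}\le C\varepsilon\,p\,e^{-c|i-j|}.
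\]
With bilinear pairings, we have $Q(W+U)=\sum_{i\in J}Q_i$, where
\[
Q_i=\sum_{j\in J}\Big(\tfrac12\mathcal I_{ij}+\langle\beta_{ij}W,U_i\rangle+\tfrac12\langle\beta_{ij}U_j,U_i\rangle\Big)+\lambda\Big(W(\ind_{I_i})+\int U_i\Big).
\]
This identity is elementary for kernels of finite rank. It extends by approximation, since $\mu$ has a bounded density.

Let $Q_i^R$ be obtained from $Q_i$ by keeping only the terms with $|j-i|\le R/2$ and replacing every $U_l$ by $U_l^{\lfloor R/2\rfloor}$. Put $Q_i^{-1}=0$. Then $Q_i^R$ is a function of $\xi_{i-R},\dots,\xi_{i+R}$. Lemma~\ref{lem:factor} and the Cauchy--Schwarz inequality give
\[
\|Q_i-Q_i^R\|_{L^p}\le C\varepsilon\,p\,e^{-cR},\qquad R\ge-1,\ p\ge1.
\]
If $\varepsilon=\varepsilon(L,\eta)$ is small, Lemma~\ref{lem:mayer} thus applies to $Q_{i,R}=Q_i^R-Q_i^{R-1}$. It also applies to the denominator of $Z_{T,F}$, which is the case $U=0$. Numerator and denominator are holomorphic, because $Q$ is linear in $(\beta,\lambda)$ and $\EE|e^Q|$ is bounded. So $Z_{T,F}$ is holomorphic, $Z_{T,F}(0,0)=1$, and
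\begin{equation}\label{eqn:ZTF}
e^{-6T}\le|Z_{T,F}(b,u)|\le e^{6T}.
\end{equation}

For real $(b,u)$, the definition of $\mu$ gives
\[
Z_{T,F}(b,u)=\frac{\tilde\PP_T(X\ge a\text{ on }F)}{\PP(X\ge a\text{ on }F)}.
\]
Let $F$ increase to a dense subset of $[0,T]$. Since the paths are continuous, both probabilities converge to those for the whole interval, which are positive. By Lemma~\ref{lem:vitali}, $Z_{T,F}$ converges on the complex ball to a holomorphic function $Z_T$, which again satisfies \eqref{eqn:ZTF}.

Finally, for real $(b,u)$, apply Lemma~\ref{lem:cutoff} with $X^\circ_t=W'(k_t)$ and with $\min(\gamma,\eta/4)$ in place of $\gamma$. By the choice of $\beta$ and $\lambda$,
\[
\tilde f=\frac f2\Big(\frac1{1-\widehat\beta}+1\Big)=fe^{\widehat b},\qquad a-\frac{\lambda\widehat k(0)}{1-\widehat\beta(0)}=a+u .
\]
Hence $-T^{-1}\log Z_T(b,u)\to\theta(fe^{\widehat b},a+u)-\theta(f,a)$. A second application of Lemma~\ref{lem:vitali}, with $N_T=6T$, shows that this limit extends holomorphically and is bounded by $12$ on the ball of radius $\varepsilon$.
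\end{proof}

\end{document}
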